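\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Safe}{\mathrm{Safe}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1}\ }

\title{Optimal up to $\epsilon$:\\ Competitive Traveling Repairperson on Every Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal competitive ratio of the online traveling repairperson problem is unknown, even for one repairperson on the real line. We give a procedure that computes this ratio to within any $\epsilon>0$, together with an online algorithm that attains the computed value. It applies to any number $k\geq 1$ of repairpersons, to deterministic and to randomized algorithms, and to every network, that is, every finite weighted graph with any number of half-lines attached. The algorithms act by table lookup and solve no routing problem at run time. We also raise the lower bound for $k\geq 2$ repairpersons on arbitrary metrics from $2$ to $7/3$.
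\end{abstract}

\section{Introduction}\label{sec:intro}

In the online Traveling Repairperson Problem with $k$ servers ($k$-TRP), weighted requests appear over time at points of a metric space. The servers start at a common depot and move with speed at most one. A request is completed when a server visits it after its release, and the cost is the weighted sum of the completion times. An online algorithm is $c$-competitive if its (expected) cost $\ALG$ is at most $c$ times the optimal offline cost $\OPT$ on every instance.

The main question about the problem is how small $c$ can be. Feuerstein and Stougie \cite{FS01} introduced it for one server on the real line and showed that the deterministic answer lies between $1+\sqrt2\approx2.414$ and $9$. The upper bound has since fallen to $4$, by Bienkowski, Kraska, and Liu \cite{BKL21}, and recently to $3.877$, by Maharjan and Sharma \cite{MS26}. Both results hold for every metric and every $k$. With randomization, the answer for one server lies between $7/3$ \cite{KPPS03} and $2.821$ \cite{BKL21}. These upper bounds all come from algorithms that repeatedly solve an offline routing problem, which is NP-hard in general, and return to the depot between routes. None of them is known to be close to optimal.

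\head{Contribution.}
We construct algorithms that are provably close to optimal. A \emph{network} is a finite connected graph with positive rational edge lengths, possibly with finitely many half-lines attached to its vertices. The line, the half-line, stars, and cycles are networks, and every finite rational metric is the vertex metric of a network. Let $\rho_{\det}(G,k)$ and $\rho_{\rm rand}(G,k)$ be the infima of the competitive ratios of all deterministic and all randomized online algorithms for $k$-TRP on the network $G$, with no limit on their computational power.

\begin{theorem}\label{thm:main}
There is a procedure that, given a network $G$, an integer $k\geq1$, and a rational $\epsilon\in(0,1]$, outputs a rational number $U$ with
\[
\rho_{\det}(G,k)\leq U\leq\rho_{\det}(G,k)+\epsilon
\]
and a finite description of a $U$-competitive deterministic algorithm for $k$-TRP on $G$. The same holds for randomized algorithms and $\rho_{\rm rand}(G,k)$.

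Both algorithms round each request to a grid and take $O(1/\epsilon)$ decisions per doubling of time. The number of arithmetic operations per decision is bounded in terms of $G$, $k$, and $\epsilon$ alone.
\end{theorem}

The procedure thus supplies an upper bound and a lower bound that differ by at most $\epsilon$. In particular, it reduces the question of Feuerstein and Stougie, to any prescribed accuracy, to a finite computation. The theorem also shows that an exact routing oracle is of essentially no use on a fixed network. Its limits are that the computation is far too large to run, so we report no numerical value, and that it treats one network at a time. We return to both points in Section~\ref{sec:discussion}.

Our second result is explicit. For $k\geq2$ on arbitrary metrics, the best lower bound known was $2$, for deterministic as well as randomized algorithms \cite{BS09,BKL21,MS26}.

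\begin{theorem}\label{thm:lower}
On the star with $m\geq k$ half-lines, every randomized algorithm for $k$-TRP has competitive ratio at least $7/3-3k^2/m$. Hence, for every $k$, no algorithm has ratio below $7/3$ on arbitrary metrics.
\end{theorem}

\head{Overview of the Techniques.}
We first round time and space, so that the servers have boundedly many choices in each \emph{round}. The resulting game is still infinite, because it has unboundedly many rounds and arbitrary real weights.

The natural way to bound its memory is to clear all old requests at regular intervals. An offline solution can afford this. A deterministic online algorithm cannot: a trip to the depot at time $t$ may take time $\Theta(t)$, and the adversary can release a very heavy request just then. For the same reason, an online algorithm cannot stop and restart from a standard position. We use three devices to avoid both operations.
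\begin{itemize}[itemsep=1pt]
\item We cap the completion time of each request at a large multiple of its release time, but \emph{only in the offline benchmark}. The online algorithm pays in full, however long it leaves a request waiting.
\item We summarize the past in a \emph{ledger}, whose entries are rounded relative to the cost accrued so far. When the pending weight becomes negligible, the ledger is closed and the servers carry on from wherever they are. While a ledger is open its cost grows geometrically, so rounding errors do not pile up. This gives a game with finitely many states.
\item To show that this game is no harder than the original problem, we run a single copy of a competitive algorithm forever. After each closing, we multiply all further weights by a huge factor. The past then becomes negligible, so the algorithm must be competitive on the new requests from its current position.
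\end{itemize}
A randomized algorithm can hide the times of its returns to the depot. There we cut time into windows with a random offset, compress the weights in a window to a bounded range, and solve a finite zero-sum game.

\head{Related Work.}
Between \cite{FS01} and \cite{BKL21}, Krumke {\it et al.} \cite{KPPS03} obtained the ratio $5.829$ and Hwang and Jaillet \cite{HJ18} obtained $5.14$, both on arbitrary metrics. Bienkowski and Liu \cite{BL19} gave a $5.429$-competitive algorithm for the line, and Guragain and Sharma \cite{GS26} gave a $3.732$-competitive one for the half-line. On the line the ratio tends to $1$ as $k$ grows \cite{BS09}; see also \cite{MS26line}.

A result of the form of Theorem~\ref{thm:main} is called a \emph{competitive-ratio approximation scheme}. The notion is due to G\"unther, Maurer, Megow, and Wiese \cite{GMMW13}, who gave such schemes for weighted completion time in machine scheduling. Theirs is the closest earlier work. We take from it the idea of splitting an instance at insignificant periods so that cost grows geometrically within each part, and the idea of reducing the randomized case to bounded instances. Their construction reserves a little machine time in which every job is certain to finish, and it schedules the parts independently. These are the two steps that fail for traveling servers, and the devices above replace them. Schemes are also known for online makespan \cite{CYZ13,MW13} and for the $k$-server problem on a fixed finite metric \cite{Mom13}. We are not aware of one for online routing with release times.

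Geometric rounding and time stretching are standard in offline approximation schemes \cite{Afr99}. Returns to the depot at a random offset appear in the offline scheme of Sitters \cite{Sit14}. Capped objectives, with one cap common to all requests, are used in \cite{HJ18,BKL21,MS26}. Theorem~\ref{thm:lower} adapts the two-stage single-server argument of \cite{KPPS03}.

\head{Organization of the Paper.}
Section~\ref{sec:model} sets up the model and its discrete version. Sections~\ref{sec:det} and~\ref{sec:rand} prove the deterministic and randomized parts of Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:discussion} lists what remains open.

\section{Model and Preliminaries}\label{sec:model}

\head{Model.}
Fix a network $G$ other than a single point, with its shortest-path metric $d$ and a vertex $o$ as the depot. Write $|x|=d(o,x)$. Servers move continuously along edges and half-lines, and may wait or turn anywhere.

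An instance is a finite set of requests $r=(a_r,x_r,w_r)$, each with a release time $a_r\geq0$, a location $x_r\in G$, and a weight $w_r>0$. No solution completes $r$ before $b_r=\max\{a_r,|x_r|\}$. Requests with $b_r=0$ cost nothing and are ignored.

The positions of an online algorithm's servers at time $t$ depend only on the requests released before $t$. The servers may move before the first release. A randomized algorithm is a distribution over deterministic ones, and the adversary is oblivious. We use one published result: $\rho_{\det}(G,k)\leq4$ for all $G$ and $k$ \cite{BKL21}. It follows that $\rho_{\rm rand}(G,k)\leq4$ as well.

\head{Arcs.}
Subdivide each edge at its point farthest from $o$, if that point is interior. Then $G$ consists of $m\geq 1$ \emph{arcs} (edges and half-lines), and on each arc $|x|$ grows at unit rate from the lower end. Assign every vertex other than $o$ to one arc of which it is the upper end, so that the arcs partition $G\setminus\{o\}$. The ball $\{x:|x|\leq t\}$ is connected and has total length at most $mt$. Hence it can be \emph{swept}, that is, visited entirely, by a closed walk of length at most $2mt$ from any of its points.

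\head{Parameters.}
Throughout the paper,
\[
P=\lceil200/\epsilon\rceil,\quad \delta=1/P,\quad T=8mP,\quad K=2^T,\quad n=2m^2P^2,
\]
\[
\lambda=1+14\delta,\qquad \mu=\lambda(1+\delta)^2 .
\]
Since $\delta\leq1/200$, we have $\lambda(1+\delta)+\delta\leq\mu\leq1+17\delta$.

\head{Phases, Rounds, and Cells.}
For $i\in\mathbb Z$, \emph{phase} $i$ is the interval $[2^i,2^{i+1})$. It is divided into $P$ \emph{rounds} of length $\delta2^i$, numbered $iP,\dots,iP+P-1$. Round $j$ starts at $t_j$. Thus
\begin{equation}\label{eq:time}
t_{j+1}\leq(1+\delta)t_j,\qquad t_{j+1}-t_j\geq\tfrac{\delta}{2}\,t_{j+1}.
\end{equation}

The \emph{mesh} of phase $i$ is $g_i=\delta^22^i/m$. The \emph{cells} of phase $i$ are the \emph{central cell} $\{x:|x|\leq g_i\}$ and the nonempty sets
\[
\{x\in e:\ \ell g_i<|x|\leq(\ell+1)g_i\},\qquad e\text{ an arc},\ \ell=1,2,\dots
\]
We label a cell of the second kind by $(e,\ell)$. The cells of a phase partition $G$, and each lies inside a cell of the next phase.

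Let $\cC_j$ be the set of cells of round $j$'s phase that lie in the ball of radius $t_j$. Since $t_j$ is a multiple of the mesh, these cells cover that ball. There are at most $n$ of them. A \emph{configuration} of round $j$ is a tuple $u\in\cC_j^k$. A \emph{walk} is a finite concatenation of segments of arcs.

\begin{definition}[Move]
A \emph{move} of round $j$ from a configuration $u$ is a pair $(S,v)$, with $S\subseteq\cC_j$ and $v\in\cC_{j+1}^k$, for which there are $k$ walks such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item walk $s$ starts in the closure of $u_s$ and ends in the closure of $v_s$;
\item each walk has length at most $t_{j+1}-t_j$ outside the central cell of round $j$;
\item the closure of each cell in $S$ meets some walk.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:execute}
Let $(S,v)$ be a move of round $j$ from $u$. Starting anywhere in the closures of $u_1,\dots,u_k$, the servers can, in time $\lambda(t_{j+1}-t_j)$, visit every point of every cell in $S$ and finish at the ends of the $k$ walks.
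\end{lemma}
\begin{proof}
Let $g$ be the current mesh, and consider one walk. Subdivide $G$ at the ends and turning points of the walk. Whenever a segment is traversed more than twice, remove two of its traversals. By Euler's theorem, the rest can be arranged into a walk with the same ends and the same set of visited points. We may therefore assume that the walk has length at most $2mg$ inside the central cell.

The server reaches the start of the walk in time $2g$ and follows it. On the way, it sweeps each cell whose closure the walk meets but which the walk does not cover. Sweeping the central cell costs at most $2mg$.

Now consider the closure of an arc. The visited set is connected, so it meets this closure in at most one interval, or in two intervals that contain its ends. It therefore has at most two boundary points there. Every noncentral cell of the arc that needs a sweep has one of these points in its closure. So there are at most four such cells, and each costs at most $2g$.

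The total extra time is at most $2mg+2g+2mg+8mg\leq14mg=14\delta(t_{j+1}-t_j)$.
\end{proof}

\begin{lemma}\label{lem:periodic}
The moves of a given round, with suitable walks, can be computed. There is a computable $i_0$ such that all phases $i\geq i_0$ have the same labeled cells, containments into the next phase, and moves. The same holds for all phases $i\leq-i_0$.
\end{lemma}
\begin{proof}
Subdivide the ball of radius $t_{j+1}$ at all points where $|x|$ is a multiple of the mesh. This gives a finite graph that contains all the walks, and the closure of each relevant cell is a union of its edges. Partial traversals of these edges can be deleted from a walk without violating (i)--(iii). A walk inside one edge can be replaced by an endpoint of that edge. With at most two traversals per edge, finitely many walks remain to be checked.

If $2^{i+2}$ is smaller than every arc length, then the part of $G$ relevant to phase $i$ is a star centered at $o$. If $g_i$ exceeds $|x|$ for every vertex $x$, then contracting the central cell, inside which travel is not counted, leaves a star of half-lines or a single point. In both cases consecutive phases differ only by a scaling by $2$.
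\end{proof}

\head{The Discrete Problem.}
A \emph{schedule} consists of one move for each $j\in\mathbb Z$, each starting from the configuration in which the previous one ends. By Lemma~\ref{lem:execute}, we can \emph{execute} a schedule in $G$ by performing round $j$ during $[\lambda t_j,\lambda t_{j+1}]$. The positions tend to $o$ as $j\to-\infty$, so this is a feasible motion from the depot.

Conversely, every motion of the servers \emph{induces} a schedule: record the cells occupied at time $t_j$ and the cells of $\cC_j$ met during $[t_j,t_{j+1}]$. The walks are obtained by joining one visited point of each such cell by shortest paths. Every configuration occurs in an induced schedule, and the servers can always stay in place. Hence every finite sequence of consecutive moves extends to a schedule.

A \emph{discrete instance} $I$ gives each round $j$ a \emph{batch} $w_j\in\mathbb R_{\geq0}^{\cC_j}$, with finitely many batches nonzero. We add, scale, and compare instances entrywise, and write $\|\cdot\|$ for total weight. Each nonzero entry of $w_j$ is a request $r$ with $a_r=t_j$. It is served in the first round $j'\geq j$ whose set $S$ includes the cell containing the cell of $r$. Its completion time is then $D_r=t_{j'}$, and $D_r=\infty$ if there is no such round.

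A \emph{discrete algorithm} chooses the move of round $j$ knowing the batches up to $w_j$, and pays $\sum_rw_rD_r$. The \emph{mass} and the \emph{benchmark} of $I$ are
\[
\sigma(I)=\sum_jt_j\|w_j\|,\qquad
\cL(I)=\min_{\text{schedules}}\ \sum_rw_r\min\{D_r,Ka_r\}.
\]
Only the rounds from the first release until $T$ phases after the last release affect $\cL(I)$, so it can be computed by enumeration. It is a minimum of linear functions of the weights, in which $w_r$ has a coefficient in $[a_r,Ka_r]$. Hence $\cL$ is monotone and positively homogeneous, and
\begin{equation}\label{eq:L}
\sigma(I)\leq\cL(I),\qquad \cL(I)+\cL(I')\leq\cL(I+I')\leq\cL(I)+K\sigma(I').
\end{equation}
A discrete algorithm is $c$-competitive if its (expected) cost is at most $c\,\cL(I)$ for all $I$. Note that the algorithm's own cost is not capped.

\head{Equivalence of the Two Problems.}
For an instance $I$ of $k$-TRP, define a discrete instance $\widehat I$ as follows. Request $r$ goes into the first batch $j$ with $t_j\geq b_r$, in the cell that contains $x_r$. For a discrete instance $I$, define an instance $I^\circ$ of $k$-TRP by releasing each request of batch $j$ at time $t_j$, at a fixed point of its cell.

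\begin{lemma}\label{lem:benchmark}
$\cL(\widehat I)\leq(1+\delta)\OPT(I)$ for every instance $I$ of $k$-TRP, and $\OPT(I^\circ)\leq\mu\,\cL(I)$ for every discrete instance $I$.
\end{lemma}
\begin{proof}
For the first claim, let round $j$ use the motion of the optimal solution during $[t_{j-1},t_j]$. This gives a schedule, since round lengths do not decrease. A request that the optimal solution completes at time $C\in(t_{j-1},t_j]$ belongs to batch $j$ or an earlier one. Hence $D_r\leq t_j\leq(1+\delta)C$.

For the second claim, execute a schedule that attains $\cL(I)$, with the following pauses inserted. Choose a residue modulo $T$ uniformly at random. Before each phase $i$ with this residue, pause for time $4m2^i$. During the pause, one server goes to $o$, sweeps the ball of radius $2^i$, and comes back. Let $\Pi(y)$ be the total length of the pauses with $2^i\leq y$. Then
\[
\E\,\Pi(y)=\frac1T\sum_{i:\,2^i\leq y}4m2^i\leq\frac{8my}{T}=\delta y.
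\]
A request with $D_r\leq Ka_r$ is completed by time $\lambda(1+\delta)D_r+\Pi(D_r)$. For any other request, the interval $[a_r,Ka_r)$ contains $T$ consecutive powers of two, and one of them has a pause. That pause comes after time $a_r$ and sweeps a ball containing the request. So the request is completed by time $\lambda Ka_r+\Pi(Ka_r)$. In both cases the expected completion time is at most $\mu\min\{D_r,Ka_r\}$.
\end{proof}

\begin{lemma}\label{lem:equiv}
A $c$-competitive discrete algorithm yields a $\mu c$-competitive algorithm for $k$-TRP, and conversely. Both conversions preserve determinism.
\end{lemma}
\begin{proof}
Given a discrete algorithm, run it on $\widehat I$ and execute its schedule. Batch $j$ is known by time $t_j\leq\lambda t_j$, so this is online. Each request is completed by time $\lambda(1+\delta)D_r$. By Lemma~\ref{lem:benchmark}, the ratio is at most $\lambda(1+\delta)^2c=\mu c$.

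Given an algorithm for $k$-TRP, run it on $I^\circ$ and take the induced schedule. Its motion up to time $t_{j+1}$ depends only on the batches up to $w_j$, so this is a discrete algorithm. A request completed during $[t_j,t_{j+1})$ has $D_r\leq t_j$. Hence the (expected) discrete cost is at most $c\,\OPT(I^\circ)\leq\mu c\,\cL(I)$.
\end{proof}

Let $\widehat\rho_{\det}$ and $\widehat\rho_{\rm rand}$ be the infima of the competitive ratios of deterministic and randomized discrete algorithms. Both are at least $1$, and Lemma~\ref{lem:equiv} gives
\begin{equation}\label{eq:hat}
\widehat\rho_{\det}\leq\mu\,\rho_{\det}(G,k),\qquad \widehat\rho_{\rm rand}\leq\mu\,\rho_{\rm rand}(G,k).
\end{equation}

\section{Deterministic $k$-TRP Algorithm}\label{sec:det}

The algorithm plays a winning strategy in an auxiliary game between a \emph{player}, who chooses moves, and an \emph{adversary}, who chooses batches. The game has a target ratio $\gamma$ and the parameters
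\[
\theta=\frac{\delta}{5K},\qquad\kappa=\frac{\delta\theta}{2},\qquad M=\frac1{\kappa\theta},\qquad Q=2nM^2 .
\]
Both $M$ and $Q$ are integers.

Besides the configuration, the game keeps a \emph{ledger} $(A,p,R)$. The number $A$ is the cost accrued, the vector $p$ gives the pending weight in each cell, and the discrete instance $R$ records the last $M$ batches. The ledger $(0,0,0)$ is \emph{empty}. The adversary releases only zero batches before some round of its choice, and until then the ledger is empty. Algorithm~\ref{alg:game} describes one round. A strategy is \emph{winning} if the player never loses, whatever the adversary does.

\begin{algorithm}[ht]
\caption{Round $j$ of the ledger game with target $\gamma$}\label{alg:game}
\begin{enumerate}[itemsep=1pt]
\item {\bf Release.} The adversary chooses a batch $w\in\mathbb R_{\geq0}^{\cC_j}$.
\item {\bf Update.} Set $A\leftarrow A+(t_j-t_{j-1})\|p\|+t_j\|w\|$, and then $p\leftarrow p+w$. Add $w$ to $R$ as batch $j$, and delete batch $j-M$ from $R$.
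\item {\bf Round.} If $A>0$, change $p$ and $R$ as follows. For each cell $z$, round $t_jp_z$ \emph{up} to a multiple of $A/Q$. For each entry $R_{h,z}$ of each batch $h$, round $t_hR_{h,z}$ \emph{down} to a multiple of $A/Q$.
\item {\bf Test.} The player loses if $A>\gamma\,\cL(R)$.
\item {\bf Move.} The player chooses a move $(S,v)$. Set $p_z\leftarrow0$ for all $z\in S$. Transfer the remaining weight to the containing cells of $\cC_{j+1}$.
\item {\bf Close.} If $t_{j+1}\|p\|\leq\theta A$, replace the ledger by the empty one. In either case the next configuration is $v$.
\end{enumerate}
\end{algorithm}

Given a winning strategy, the discrete algorithm \textsc{Ledger} simulates the game and copies the player's moves. In each round it releases the true batch into the game. If the ledger was emptied at the end of the previous round, it adds to this batch a new copy of every true request that is still unserved.

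\subsection{Analysis of the Algorithm}

A \emph{block} is a maximal sequence of rounds that starts when a nonzero batch is released on an empty ledger and ends, if ever, when the ledger is next emptied. For a round $j$ of a block, let $A_j,p_j,R_j$ denote the ledger at the test. Let $B_j$ be the instance formed by the block's batches up to round $j$, as they were released.

Step 3 adds some weight to $p$. We regard this weight as extra requests, released in the round in which it is added. Let $F_j$ be the instance formed by the extra requests of the block up to round $j$. For an instance $I$ released by round $j$, let
\[
\acc_j(I)=\sum_{r\in I}w_r\min\{D_r,t_j\}
\]
be its cost accrued under the player's moves. It depends only on the moves before round $j$.

We first show that the ledger stays accurate however long a block lasts.

\begin{lemma}\label{lem:ledger}
In every round $j$ of a block:
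\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\acc_j(B_j)\leq A_j\leq\acc_j(B_j+F_j)$;
\item $R_j\leq B_j$, $\ \sigma(B_j-R_j)\leq2\theta A_j$, and $\sigma(F_j)\leq\theta A_j$;
\item $\sigma(R_j)\leq A_j$ and $t_j\|p_j\|\leq2A_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $p$ is exactly the unserved weight of $B_j+F_j$. Step 2 charges every request for its waiting time, and charges the requests of $B_j$ also for their release times. Therefore
\begin{equation}\label{eq:identity}
A_j+\sigma(F_j)=\acc_j(B_j+F_j).
\end{equation}
Since $\acc_j(F_j)\geq\sigma(F_j)\geq0$, this gives (a). In particular, $\sigma(B_j)\leq A_j$.

Suppose the block continues after round $h$. Then $t_{h+1}\|p\|>\theta A_h$ in step 6, and by \eqref{eq:time},
\[
A_{h+1}\geq A_h+\tfrac\delta2\,t_{h+1}\|p\|\geq(1+\kappa)A_h.
\]
Summing over the rounds of the block gives $\sum_{h\leq j}A_h\leq(1+1/\kappa)A_j\leq2A_j/\kappa$.

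In round $h$, step 3 changes at most $nM$ entries of $R$ and at most $n$ entries of $p$, each by mass at most $A_h/Q$. So the mass removed from $R$ by rounding, and also $\sigma(F_j)$, is at most
\[
\frac{nM}{Q}\cdot\frac{2A_j}{\kappa}=\frac{A_j}{\kappa M}=\theta A_j .
\]
If some batches of the block have been deleted from $R$, their original mass is
\[
\sigma(B_{j-M})\leq A_{j-M}\leq(1+\kappa)^{-M}A_j\leq\frac{A_j}{\kappa M}=\theta A_j .
\]
Entries of $R$ never increase, so (b) follows. For (c), we have $\sigma(R_j)\leq\sigma(B_j)\leq A_j$. By \eqref{eq:identity}, $t_j\|p_j\|\leq\acc_j(B_j+F_j)\leq(1+\theta)A_j$.
\end{proof}

The next two lemmas show that the best target in the game is close to $\widehat\rho_{\det}$.

\begin{lemma}\label{lem:sound}
If the player has a winning strategy for a target $\gamma\leq5$, then \textsc{Ledger} with this strategy is $\gamma/(1-\delta)$-competitive.
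\end{lemma}
\begin{proof}
Fix a discrete instance $I$ and a round $j$ after its last release. Stop the play at the test of round $j$, and number the blocks $1,2,\dots$ Let $A^{(\ell)}$ be the value of $A$ at the last test of block $\ell$, and put $A^{(0)}=0$.

The requests released in block $\ell$ consist of a part $I^{(\ell)}$ of $I$ and an instance $J^{(\ell)}$ of copies carried over from the previous block. The closing rule gives $\sigma(J^{(\ell)})\leq\theta A^{(\ell-1)}$. The player passes the last test of the block, so Lemma~\ref{lem:ledger}(b) and \eqref{eq:L} give
\[
A^{(\ell)}\leq\gamma\,\cL\big(I^{(\ell)}+J^{(\ell)}\big)\leq\gamma\,\cL\big(I^{(\ell)}\big)+\gamma K\theta A^{(\ell-1)}.
\]
We have $\gamma K\theta\leq\delta$ and $\sum_\ell\cL(I^{(\ell)})\leq\cL(I)$. Hence
\[
\sum_\ell A^{(\ell)}\leq\frac{\gamma}{1-\delta}\,\cL(I).
\]

Consider a true request $r$ and the last block that contains it or a copy of it. Either $r$ is served in that block, or that block includes round $j$. In both cases it contributes $w_r\min\{D_r,t_j\}$ to the accrued cost of the block at its last test. By Lemma~\ref{lem:ledger}(a), $\acc_j(I)\leq\sum_\ell A^{(\ell)}$. Letting $j\to\infty$ shows that every request is served and that the cost is at most $\gamma\,\cL(I)/(1-\delta)$.
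\end{proof}

\begin{lemma}\label{lem:complete}
If there is a $c$-competitive deterministic discrete algorithm $\cA$ with $c\leq5$, then the player has a winning strategy for every target $\gamma\geq c/(1-4\delta)$.
\end{lemma}
\begin{proof}
The player runs one copy of $\cA$ during the entire game and copies its moves. Outside blocks, $\cA$ receives zero batches.

Suppose a block starts in round $h$, and let $H$ be everything given to $\cA$ before that round. Since $A_h>0$, the player can fix a factor $\Lambda>0$ with
\[
\sigma(H)\leq\theta\Lambda A_h .
\]
In each round of the block, the player gives $\cA$ the adversary's batch and the extra requests of that round, all multiplied by $\Lambda$. Both are known before step 5.

Consider any round $j$ of the block. So far $\cA$ has received the finite instance
\[
I=H+\Lambda(B_j+F_j).
\]
Its moves so far are those it would make if $I$ were its whole input. By Lemma~\ref{lem:ledger}(a) and the competitiveness of $\cA$,
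\[
\Lambda A_j\leq\Lambda\,\acc_j(B_j+F_j)\leq c\,\cL(I).
\]
Since $A_h\leq A_j$, Lemma~\ref{lem:ledger}(b) shows that $I-\Lambda R_j$ is an instance of mass at most $4\theta\Lambda A_j$. By \eqref{eq:L},
\[
\cL(I)\leq\Lambda\,\cL(R_j)+4K\theta\Lambda A_j .
\]
Together with $cK\theta\leq\delta$, these inequalities give $(1-4\delta)A_j\leq c\,\cL(R_j)$. So the player passes the test. An empty ledger always passes it.
\end{proof}

It remains to solve the game. Some care is needed because time has no first round: the servers must be well placed whenever the first request appears.

\begin{lemma}\label{lem:solve}
For each rational $\gamma$, one can decide whether the player has a winning strategy. If so, one can compute a winning strategy described by a finite table.
\end{lemma}
\begin{proof}
\emph{States.} Define the \emph{state} at the test of round $j$ as follows. If $A=0$, it is the configuration with the mark ``empty''. Otherwise it is the configuration with the integers $Qt_jp_z/A$ and $Qt_hR_{h,z}/A$, where batch $h$ is indexed by its age $j-h$. By Lemma~\ref{lem:ledger}(c), these integers lie between $0$ and $2Q$. We let $X_j$ be the finite set of all tuples of this form and range. The rules are invariant under scaling all weights and $A$ by a common factor. Hence the state and the round determine the rest of the game.

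\emph{Transitions.} The outcome of the test can be computed from the state. Given a state and a move, normalize $A$ to $1$ (or $0$) and carry out steps 5 and 6. In the next round, the new value $A'$ and every quantity $y$ to be rounded are affine functions of the batch $w\geq0$, with rational coefficients. For $A'>0$, rounding $y$ up gives $qA'/Q$ exactly when
\[
(q-1)A'<Qy\leq qA',
\]
and rounding down is similar. So a given state is a possible successor exactly when a finite system of strict and weak linear inequalities in $w$ is feasible. This is decidable.

\emph{Safe states.} For $X\subseteq X_{j+1}$, let $\Phi_j(X)$ be the set of states in $X_j$ that pass the test and have a move all of whose successors lie in $X$. Let $\Safe_j$ be the set of states in $X_j$ from which the player can pass every test and remain in the sets $X_{j'}$ forever. (The latter is automatic in any actual play.) Then
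\[
\Safe_j=\Phi_j(\Safe_{j+1}).
\]
The map $\Phi_j$ is monotone and computable, and it involves only rounds within distance $M+TP+1$ of $j$. By Lemma~\ref{lem:periodic}, there is a computable $j_0>0$ such that $\Phi_j$ has period $P$ for $j\geq j_0$, and also for $j\leq-j_0$.

From round $j_0$ on, the game is therefore a safety game on a finite graph. Its set $\Safe_{j_0}$ is the greatest fixed point of $\Phi_{j_0}\circ\dots\circ\Phi_{j_0+P-1}$, which we find by iterating from $X_{j_0}$. This determines $\Safe_j$ for all $j\geq j_0$. We then compute $\Safe_j$ for decreasing $j$. Below $-j_0$, the pair $(j\bmod P,\Safe_j)$ must repeat, and from then on the sequence is periodic. We obtain a round $j_1\leq-j_0$ and a multiple $P'$ of $P$ such that $\Safe_j$ has period $P'$ for $j\leq j_1$.

For each state in $\Safe_j$, the table lists the first move, in a fixed order of labels, whose successors all lie in $\Safe_{j+1}$. The table is periodic at both ends and so has a finite description.

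\emph{Before the first release.} Let $E_j$ be the set of configurations from which every batch of round $j$, released on an empty ledger, produces a state in $\Safe_j$. These sets are computable and periodic at both ends. We claim that the player can win if and only if every $E_j$ is nonempty.

A winning strategy that has seen only zero batches before round $j$ must be in a configuration of $E_j$. This proves necessity.

Conversely, suppose that all $E_j$ are nonempty. When the batch is zero, the table takes each configuration of $E_j$ to one of $E_{j+1}$. Following it from round $j_1-P'$ to round $j_1$ gives a map from the finite nonempty set $E_{j_1-P'}=E_{j_1}$ to itself. This map has a periodic point. Repeating the corresponding cycle backwards in time gives a periodic sequence of table moves, for all $j<j_1$, whose configurations lie in the sets $E_j$. The player starts with this sequence and always follows the table. Whenever the first nonzero batch arrives, the resulting state is safe, and so are all later states.
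\end{proof}

\head{Proof of Theorem~\ref{thm:main} (deterministic algorithms).}
\begin{proof}
Use Lemma~\ref{lem:solve} to try $\gamma=1,1+\delta,1+2\delta,\dots$, and let $\gamma^*$ be the first target for which the player wins. By \eqref{eq:hat}, $\widehat\rho_{\det}\leq4\mu\leq4.34$. By Lemma~\ref{lem:complete}, the player wins for the first target that strictly exceeds $\widehat\rho_{\det}/(1-4\delta)$. So the search stops, and
\[
\gamma^*\leq\frac{\widehat\rho_{\det}}{1-4\delta}+\delta<5 .
\]
Output $U=\mu\gamma^*/(1-\delta)$ and the execution of \textsc{Ledger} with the computed table. By Lemmas~\ref{lem:sound} and~\ref{lem:equiv}, this algorithm is $U$-competitive. In particular, $\rho:=\rho_{\det}(G,k)\leq U$. Using \eqref{eq:hat}, $\delta\leq1/200$, and $\rho\leq4$,
\[
U\leq\frac{\mu^2\rho}{(1-\delta)(1-4\delta)}+\frac{\mu\delta}{1-\delta}\leq(1+42\delta)\rho+2\delta\leq\rho+170\delta\leq\rho+\epsilon .
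\]
There are $P=O(1/\epsilon)$ rounds per doubling of time. In each round the algorithm updates the $O(nM)$ numbers of the ledger and the $n$ weights of its unserved requests, and looks up one move.
\end{proof}

\section{Randomized $k$-TRP Algorithm}\label{sec:rand}

Put
\[
N=2TK^3P,\qquad\nu=nNP,\qquad Y=2^N\nu KP,\qquad W=(nY+1)^{NP}.
\]
\emph{Window} $i$ consists of the phases $i,\dots,i+N+T-1$. A \emph{window instance} is a discrete instance whose batches lie in the first $N$ of these phases. It has at most $\nu$ entries. A \emph{window algorithm} chooses a configuration for the first round before seeing any batch, and then chooses the moves of the window online. Its cost is
\[
\sum_rw_rD'_r,\qquad\text{where } D'_r=\min\{D_r,2^{i+N+T}\}.
\]

There are finitely many window instances with entries in $\{0,1,\dots,W\}$, and finitely many deterministic window algorithms for them. Let $V_i$ be the least number such that some distribution over these algorithms has expected cost at most $V_i\,\cL(I)$ on each of these instances. A linear program with rational data gives $V_i$ and an optimal distribution.

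By Lemma~\ref{lem:periodic}, this program is the same, up to scaling, for all sufficiently large $i$, and also for all sufficiently small $i$. Hence $V=\max_iV_i$ is computable. Every randomized discrete algorithm restricts to a window algorithm of no larger cost, so
\begin{equation}\label{eq:V}
V\leq\widehat\rho_{\rm rand}.
\end{equation}

We first remove the restriction on the weights.

\begin{lemma}\label{lem:compress}
Every window has a randomized window algorithm whose expected cost is at most $(1+\delta)V\cL(I)$ on every window instance $I$ with real weights.
\end{lemma}
\begin{proof}
We convert $I$ online into an integer instance $I'$ and run the optimal distribution on $I'$. Keep a unit $\eta$, initially $0$, and let $f$ be the total weight put into $I'$ so far. A zero batch is left unchanged. If the largest entry of a nonzero batch exceeds $Y(f+1)\eta$, first increase $\eta$ until the two are equal. Then replace each entry $w$ of the batch by $\lceil w/\eta\rceil$.

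The new entries are at most $Y(f+1)$, so $f+1$ grows by a factor of at most $nY+1$ per round. Hence all entries of $I'$ are at most $W$.

Let $I\neq0$, let $\eta$ now denote the final unit, and let $f_0$ be the value of $f$ when the unit was last increased. The unit never decreases and we round up, so $I\leq\eta I'$. The batches before the last increase contribute at most $\eta f_0$ to $\|\eta I'-I\|$, and each later entry contributes at most $\eta$. Also $\|I\|\geq Y(f_0+1)\eta$. Therefore
\[
\|\eta I'-I\|\leq\eta(f_0+\nu)\leq\nu\|I\|/Y .
\]
Release times in the window differ by a factor of at most $2^N$. So
\[
K\sigma(\eta I'-I)\leq K2^N\nu\,\sigma(I)/Y=\delta\sigma(I),
\]
and \eqref{eq:L} gives $\eta\,\cL(I')\leq(1+\delta)\cL(I)$. The conversion is deterministic, so the expected cost on $I$ is at most $\eta V\cL(I')\leq(1+\delta)V\cL(I)$.
\end{proof}

Algorithm~\ref{alg:rand} joins the windows together. All its random choices are independent.

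\begin{algorithm}[ht]
\caption{Randomized algorithm on an instance $I$ of $k$-TRP}\label{alg:rand}
Choose a residue modulo $N+2T$ uniformly at random. For each $i$ with this residue:
\begin{enumerate}[itemsep=1pt]
\item Let $I_i$ consist of the requests of $\widehat I$ from the phases $i-2T,\dots,i+N-1$. Those from phases before $i$ are called \emph{postponed}; move them to the first round of phase $i$.
\item Choose $e$ uniformly from $\{i+N,\dots,i+N+T-1\}$.
\item From time $\lambda2^i$ to time $\lambda2^e$, execute the window algorithm of Lemma~\ref{lem:compress} on $I_i$.
\item Send all servers to $o$, and let one of them sweep the ball of radius $2^e$. Then move the servers to the starting configuration of window $i'=i+N+2T$.
\end{enumerate}
\end{algorithm}

\head{Proof of Theorem~\ref{thm:main} (randomized algorithms).}
\begin{proof}
The sweep in step 4 ends by time $(\lambda+3m)2^e$. Reaching the next starting configuration takes at most $2^{i'}$ more time. Since $2^{i'-e}\geq2^T\geq8mP$, we have $(\lambda+3m)2^e\leq14\delta\,2^{i'}$. So the servers are in place by time $\lambda2^{i'}$, and the algorithm is feasible.

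Fix the residue and the random choices of the window algorithm on $I_i$, and consider $r\in I_i$. If $D'_r<2^e$, then $r$ is completed in step 3 by time $\lambda(1+\delta)D'_r$. Otherwise the sweep completes it by time $\lambda D'_r+3m2^e$. Averaging over $e$, its completion time is at most
\[
\lambda(1+\delta)D'_r+\frac{3m}{T}\sum_{e:\,2^e\leq D'_r}2^e\leq\big(\lambda(1+\delta)+\delta\big)D'_r\leq\mu D'_r .
\]
By Lemma~\ref{lem:compress}, the expected cost for a fixed residue is at most $\mu(1+\delta)V\sum_i\cL(I_i)$.

Each request is postponed with probability at most $2T/N$. Postponing multiplies its mass by at most $2^{2T}=K^2$. Hence \eqref{eq:L} gives
\[
\E\sum_i\cL(I_i)\leq\cL(\widehat I)+K\cdot K^2\cdot\frac{2T}{N}\,\sigma(\widehat I)\leq(1+\delta)\cL(\widehat I).
\]
By Lemma~\ref{lem:benchmark}, the algorithm is $U$-competitive with $U=\mu(1+\delta)^3V$. With $\rho=\rho_{\rm rand}(G,k)\leq4$, inequalities \eqref{eq:V} and \eqref{eq:hat} give
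\[
\rho\leq U\leq\mu^2(1+\delta)^3\rho\leq(1+42\delta)\rho\leq\rho+\epsilon .
\]
The algorithm is described by finitely many distributions over finite decision trees. In each round it converts one batch and takes one step in a tree.
\end{proof}

\head{Finite Metrics.}
Theorem~\ref{thm:main} also holds if requests may appear only at the original vertices of $G$, which is the natural model for a finite metric. Allow nonzero batch entries only in cells that contain such a vertex, and use such a vertex when forming $I^\circ$. The allowed cells are again the same in all large phases and in all small phases. No step of either proof puts weight into a cell that had none, except by passing to a containing cell. So both proofs apply unchanged.

\section{Lower Bound for $k$-TRP, $k\geq2$}\label{sec:lower}

Light requests first draw the servers away from the depot. Heavy requests then make them pay for the distance. Both groups are placed on random half-lines, so that the servers cannot anticipate them.

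\head{Proof of Theorem~\ref{thm:lower}.}
\begin{proof}
Let the depot be the center of the star, and consider a $c$-competitive randomized algorithm. Choose two sets $S_1,S_2$ of $k$ half-lines each, uniformly and independently. Instance $I_1$ releases, at time $1$, a request of weight $1$ at distance $1$ on each half-line of $S_1$. Instance $I_2$ also releases, at time $2$, a request of weight $w$ at distance $2$ on each half-line of $S_2$. Then
\[
\OPT(I_1)=k,\qquad \OPT(I_2)\leq2kw+5k.
\]
Let $y_s\leq2$ be the distance of server $s$ from the depot at time $2$, and let $y=\sum_sy_s$. These random variables are the same for both instances.

With probability at least $1-k^2/m$, no server is away from the depot on a half-line of $S_1$ at time $1$. In that event, no request of $I_1$ is served before time $2$. Server $s$ completes its first request no earlier than $\max\{2,3-y_s\}$, and each further one no earlier than time $4$. The cost is then at least $3k-y$. This quantity is at most $3k$, so
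\[
ck\geq3k-\E y-3k^3/m .
\]

Likewise, with probability at least $1-k^2/m$, no server is away from the depot on a half-line of $S_2$ at time $2$. In that event, server $s$ completes its first heavy request no earlier than $4+y_s$, and each further one no earlier than time $8$. There are as many further requests as there are servers that complete no heavy request, and $8\geq4+y_s$ for all $s$. The cost on $I_2$ is then at least $w(4k+y)$. This quantity is at most $6kw$. Taking expectations, dividing by $w$, and letting $w\to\infty$ gives
\[
2ck\geq4k+\E y-6k^3/m .
\]
Adding the two inequalities yields $c\geq7/3-3k^2/m$.
\end{proof}

\section{Discussion and Future Directions}\label{sec:discussion}

On every network, the optimal deterministic and randomized ratios of $k$-TRP are computable real numbers, and algorithms with finite descriptions come arbitrarily close to them. Three questions remain.

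\head{Numerical Values.}
The ledger game has up to $n^k\,2^{2^{O(m/\epsilon)}}$ states per round, and the randomized construction is larger still. We therefore do not obtain a numerical upper bound below $3.877$, or a closed form for the line. A much smaller game for the line would turn Theorem~\ref{thm:main} into actual digits.

\head{Beyond Networks.}
We do not compute the supremum of the ratios over all metrics, and the Euclidean plane is not covered. The obstacle is Lemma~\ref{lem:execute}. On a network, touching a small cell is almost as good as serving everything in it. In the plane, a small cell can hold requests whose tour is arbitrarily long.

\head{Dial-a-Ride.}
The same obstacle arises for dial-a-ride, already on the line, because many short rides in one cell can take a long time. A scheme for that problem would give a way to test how close the lower bound of $3$ for unit capacity \cite{FS01} is to the truth.

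\begin{thebibliography}{99}
\small

\bibitem{Afr99}
F.~Afrati, E.~Bampis, C.~Chekuri, D.~Karger, C.~Kenyon, S.~Khanna, I.~Milis, M.~Queyranne, M.~Skutella, C.~Stein, and M.~Sviridenko.
Approximation schemes for minimizing average weighted completion time with release dates. In \emph{FOCS}, 1999.

\bibitem{BKL21}
M.~Bienkowski, A.~Kraska, and H.-H.~Liu.
Traveling repairperson, unrelated machines, and other stories about average completion times. In \emph{ICALP}, 2021. arXiv:2102.06904.

\bibitem{BL19}
M.~Bienkowski and H.-H.~Liu.
An improved online algorithm for the traveling repairperson problem on a line. In \emph{MFCS}, 2019.

\bibitem{BS09}
V.~Bonifaci and L.~Stougie.
Online $k$-server routing problems. \emph{Theory of Computing Systems}, 45(3):470--485, 2009.

\bibitem{CYZ13}
L.~Chen, D.~Ye, and G.~Zhang.
Approximating the optimal competitive ratio for an ancient online scheduling problem. arXiv:1302.3946, 2013.

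\bibitem{FS01}
E.~Feuerstein and L.~Stougie.
On-line single-server dial-a-ride problems. \emph{Theoretical Computer Science}, 268(1):91--105, 2001.

\bibitem{GMMW13}
E.~G\"unther, O.~Maurer, N.~Megow, and A.~Wiese.
A new approach to online scheduling: Approximating the optimal competitive ratio. In \emph{SODA}, 2013. arXiv:1204.0897.

\bibitem{GS26}
S.~Guragain and G.~Sharma.
Learning-augmented online TRP on a line. arXiv:2601.13494, 2026.

\bibitem{HJ18}
D.~Hwang and P.~Jaillet.
Online scheduling with multi-state machines. \emph{Networks}, 71(3):209--251, 2018.

\bibitem{KPPS03}
S.~O.~Krumke, W.~E.~de~Paepe, D.~Poensgen, and L.~Stougie.
News from the online traveling repairman. \emph{Theoretical Computer Science}, 295:279--294, 2003.

\bibitem{MS26}
B.~Maharjan and G.~Sharma.
Beyond 4: Improved competitive traveling repairperson. arXiv:2611.21943, 2026.

\bibitem{MS26line}
B.~Maharjan and G.~Sharma.
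Online $k$-TRP and $k$-DARP on a line: Simplified and improved. arXiv:2612.08247, 2026.

\bibitem{MW13}
N.~Megow and A.~Wiese.
Competitive-ratio approximation schemes for minimizing the makespan in the online-list model. arXiv:1303.1912, 2013.

\bibitem{Mom13}
T.~M\"omke.
A competitive ratio approximation scheme for the $k$-server problem in fixed finite metrics. arXiv:1303.2963, 2013.

\bibitem{Sit14}
R.~Sitters.
Polynomial time approximation schemes for the traveling repairman and other minimum latency problems. In \emph{SODA}, 2014.

\end{thebibliography}

\end{document}
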